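# Stochastic Resonance in Every Analytic Anharmonic Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic resonance (SR) is examined, within linear response theory (LRT), for a Brownian particle in an analytic confining potential with a nondegenerate lowest minimum. It is proved that the parabola is the only such potential without SR. At any damping $\Gamma$, a sum rule forces noise to amplify the signal at some frequency. At weak damping the signal/noise ratio also rises with noise, by at least a power of $1/\Gamma$, so that neither bistability nor zero dispersion is required. At frequencies bounded away from zero and bounded noise intensity, the rise can never exceed order $\Gamma^{-2}$. This exponent is attained by an open class of potentials, which includes tilted Duffing oscillators below the zero-dispersion threshold, and the limiting resonance curve for this class is found explicitly.

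## 1. Introduction

A basic question about any noise-induced phenomenon is which systems can display it. For *stochastic resonance* (SR) the question has two versions. One may ask that added noise should increase the signal produced by a weak periodic force or, more strictly, that it should increase the signal/noise ratio. Nonlinearity is necessary in either case, but further ingredients have generally been thought necessary too.

The first such ingredient was bistability (see Gammaitoni et al, 1998). Linear response theory (LRT), as reviewed by Dykman et al (1993), showed that it could be dispensed with. Noise can amplify the signal in an underdamped single well (Stocks et al, 1993), and it can raise the signal/noise ratio if the eigenfrequency $\omega(E)$ has an extremum as a function of energy (Stocks et al, 1992). This *zero-dispersion* SR was developed by Kaufman et al (1998) and reviewed by Soskin et al (2003). It rests on an inverse square root singularity of the spectrum, rounded over a width $\propto\Gamma^{1/2}$ (Soskin, 1989), which suggests a rise of order $\Gamma^{-1/4}$ at small damping $\Gamma$. Monostable SR has also been found with parametric forcing (Vilar and Rubí, 1996), and in overdamped wells of particular shapes, where antiresonances can occur as well (Evstigneev et al, 2004; Agudov and Krichigin, 2008; Agudov et al, 2010). Each of these results requires some special feature of the system.

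In this paper we show that, for an analytic well with inertia, anharmonicity alone is sufficient, and we find the largest possible exponent of the effect. Section 2 states the main result and derives some exact relations. Section 3 treats the signal. Section 4 describes the response near the overtones of the eigenfrequency. Sections 5 and 6 establish two forms of SR in the signal/noise ratio that occur there, and which between them cover every potential considered. Section 7 draws conclusions.

## 2. Linear response theory of an anharmonic oscillator

The system is

$$\ddot q+\gamma\dot q+U'(q)=A\cos\Omega t+f(t),\qquad \langle f(t)f(t')\rangle=2\gamma T\delta(t-t'),\qquad \gamma=2\Gamma \tag{1}$$

with $f$ a zero-mean Gaussian noise. We assume that:

- $U$ is real analytic and is not a parabola;
- $U(0)=0$, $U''(0)=1$, and $U>0$ for $q\ne0$;
- $U$ grows at least linearly, and $U''$ is bounded below and grows at most polynomially.

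After a shift and a change of time unit, this includes every confining polynomial of degree at least four with a unique, nondegenerate, lowest minimum. Constants $c,C>0$ may depend on $U$.

Let $\chi(\Omega,T)$ be the susceptibility and $Q^{(0)}=T\,{\rm Im}\chi/\pi\Omega$ the spectral density of fluctuations. The stochastic amplification factor and the signal/noise ratio of LRT are

$$S=\frac{|\chi(\Omega,T)|}{|\chi(\Omega,0)|},\qquad R=\frac{A^2|\chi|^2}{4Q^{(0)}} \tag{2}$$

We measure the strength of SR in the strict sense by

$$K(\Gamma)=\sup\left\{\frac{R(\Omega,T_2)}{R(\Omega,T_1)}:\ \Omega\ge1,\ 0<T_1<T_2\le1\right\} \tag{3}$$

Our main result is that *for every such potential there is an $a>0$ for which*

$$\Gamma^{-a+o(1)}\le K(\Gamma)\le1+C\Gamma^{-2}\qquad(\Gamma\to0) \tag{4}$$

Write $U'=q+\alpha q^2+\beta q^3+\dots$, and let $\lambda=\frac34\beta-\frac56\alpha^2$, which is $d\omega/dE$ at $E=0$ (Landau and Lifshitz, 1976, §28). *Then one may take*

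$$a=\begin{cases}2&\text{if }\alpha\ne0,\ \ 0\le\lambda<\alpha^2/12\\ 1/2&\text{if }\alpha\neq0,\ \ \lambda\notin[0,\alpha^2/12]\\ 1/3&\text{if }\alpha\ne0,\ \lambda=\alpha^2/12,\ \text{ or if }\alpha=0,\ \beta\ne0\end{cases} \tag{5}$$

The rest of this section provides a resolvent estimate and proves the upper bound in (4).

Let $p=\dot q$. Averages are taken over the Gibbs distribution, with $(u,v)=\langle\bar uv\rangle$ and $\|u\|^2=(u,u)$. For $A=0$ the generator of (1) is

$$L=L_0+\gamma L_1,\qquad L_0=p\partial_q-U'\partial_p,\qquad L_1=T\partial_p^2-p\partial_p$$

Both $L$ and $L^\dagger=-L_0+\gamma L_1$, closed from smooth functions of compact support, generate contraction semigroups (Helffer and Nier, 2005, §5.2). This justifies the integrations by parts below. For ${\rm Im}\,z>0$ the mobility and the impedance are

$$m(z)=-iz\chi(z)=T^{-1}\big(p,(-iz-L)^{-1}p\big),\qquad Z=1/m$$

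and both have positive real part. At real frequencies, (2) becomes

$$R=\frac{\pi A^2}{4T}\,\frac{|m|^2}{{\rm Re}\,m}=\frac{\pi A^2}{4T\,{\rm Re}\,Z} \tag{6}$$

Suppose that $(-iz-L)u=r$, with ${\rm Im}\,z\ge0$. Taking the product with $u$ gives

$${\rm Im}\,z\,\|u\|^2+\gamma T\|\partial_pu\|^2={\rm Re}\,(u,r) \tag{7}$$

If $\gamma$, $|z|$ and $1/|z|$ are bounded, we also have, uniformly in $T$,

$$\|u\|+T^{1/2}\|\partial_pu\|\le C\gamma^{-1}\|r\| \tag{8}$$

To prove (8) we use a test function of the kind familiar in hypocoercivity (Dolbeault et al, 2015; Cao et al, 2023). For smooth $\psi(q)$ of compact support, put $g=\psi-T\psi''+U'\psi'$. Such $g$ are dense among square integrable functions of $q$, and

$$\|g\|^2=\|\psi\|^2+2T\|\psi'\|^2+\|g-\psi\|^2,\qquad \|g-\psi\|^2=T^2\|\psi''\|^2+T\langle U''|\psi'|^2\rangle$$

Hence $\|\psi\|$, $T^{1/2}\|\psi'\|$ and $T\|\psi''\|$ are at most $C\|g\|$. Now

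$$(i\bar z-L^\dagger)\Big(\frac{\psi}{i\bar z}-p\psi'\Big)=g+\Big(\frac1{i\bar z}-i\bar z-\gamma\Big)p\psi'-(p^2-T)\psi''$$

The last two terms are orthogonal to all functions of $q$. Taking the product with $u$, we find that its momentum average $u_0$ obeys $\|u_0\|\le C(\|r\|+\|u-u_0\|)$. The Gaussian Poincaré inequality and (7) give $\|u-u_0\|^2\le T\|\partial_pu\|^2\le\|r\|\|u\|/\gamma$, and (8) follows. In particular, the resolvent continues analytically through every real $\Omega\ne0$.

Now take $z=\Omega$ and $r=p$, and write $h=\partial_pu$. Then

$$m=\langle h\rangle,\qquad{\rm Re}\,m=\gamma\|h\|^2,\qquad\big\langle(\gamma-i\Omega+iU''/\Omega)\,h\big\rangle=1 \tag{9}$$

The first relation is an integration by parts. The second is (7), and is a fluctuation-response identity of the type discussed by Van Vu et al (2026). The third follows on taking the product of $u$ with

$$(i\Omega-L^\dagger)(p+U'/i\Omega)=(\gamma+i\Omega+U''/i\Omega)\,p$$

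It shows that $h\neq0$, and hence $m\ne0$.

Put $X=\|h-m\|/|m|$, and let $V(T)$ be the variance of $U''$. Then (9) gives ${\rm Re}\,Z=\gamma(1+X^2)$ and

$$\Sigma\equiv Z-\gamma+i\Omega-\frac{i\langle U''\rangle}{\Omega}=\frac{i}{\Omega m}\big\langle(U''-\langle U''\rangle)(h-m)\big\rangle$$

Thus $\gamma X^2={\rm Re}\,\Sigma\le|\Sigma|\le V^{1/2}X/\Omega$. With $R_{\rm in}=\pi A^2/4\gamma T$ denoting the input signal/noise ratio, we obtain

$$|\Sigma|\le\frac{V}{\gamma\Omega^2},\qquad 1\le\frac{R_{\rm in}}{R}\le1+\frac{V(T)}{\gamma^2\Omega^2} \tag{10}$$

The inequality $R\le R_{\rm in}$ is well known (Dykman et al, 1995; DeWeese and Bialek, 1995; Dechant, 2026). Combined with the opposite bound, it gives

$$\frac{R(T_2)}{R(T_1)}\le\frac{T_1}{T_2}\Big(1+\frac{V(T_1)}{\gamma^2\Omega^2}\Big)$$

Since $V$ is bounded for $T\le1$, this proves the upper bound in (4).

## 3. Stochastic resonance in the signal

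As $T\to0$ we have $V\to0$ and $\langle U''\rangle\to1$. By (10), $Z$ then tends to the harmonic impedance $Z_h=\gamma-iz+i/z$, so that $S=|Z_h/Z|$.

An analytic function with positive real part in the upper half plane is outer: the logarithm of its modulus is the absolutely convergent Poisson integral of its boundary values (Garnett, 1981, Ch. II). Applying this to $Z$ and $Z_h$ gives

$$y\ln\left|\frac{Z_h(iy)}{Z(iy)}\right|=\frac2\pi\int_0^\infty\frac{y^2}{y^2+\Omega^2}\,\ln S\,d\Omega$$

By (10), $\ln S=O(\Omega^{-2})$ at large $\Omega$, so $\ln S$ is integrable. Since $p$ lies in the domains of $L$ and $L^\dagger$, we have $m(iy)=y^{-1}-\gamma y^{-2}+O(y^{-3})$, and the same holds for $1/Z_h$. The left-hand side therefore vanishes as $y\to\infty$, leaving

$$\int_0^\infty\ln S(\Omega,T)\,d\Omega=0\qquad\text{for all }\Gamma,T>0 \tag{11}$$

This is the counterpart for SR of Bode's (1945) integral in feedback theory.

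If $S$ were identically 1, the two outer functions would coincide. Then ${\rm Re}\,Z=\gamma$, so $X=0$ and $u=mp+\psi(q)$. Substitution in $(-i\Omega-L)u=p$ shows that $\psi'$ is constant and $mU'=i\Omega\psi$, which makes $U$ a parabola.

It follows from (11) that, *at every damping and every noise intensity, $S>1$ on a nonempty open set of frequencies.*

For polynomial $U$ the amplification disappears again in strong noise. Indeed $u=-q-i\Omega(-i\Omega-L)^{-1}q$, so (8) gives $|m|\le\|h\|\le C\|q\|/\gamma T^{1/2}$, which tends to zero as $T\to\infty$.

## 4. Response near the overtones

Near the origin there is an analytic canonical variable $\zeta=(q+ip)/\sqrt2+\dots$ in which the energy $H$ depends only on the action $I=|\zeta|^2$ (Siegel and Moser, 1971). The undamped motion is $\dot\zeta=-i\omega(I)\zeta$, with $\omega=H'$. We define integers $k\ge2$ and $j\ge1$ by

$$U'=q+c_kq^k+\dots,\qquad \omega=1+\lambda_jI^j+\dots,\qquad c_k,\lambda_j\ne0$$

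with $j=\infty$ if $\omega$ is constant. Thus $j=1$ exactly when $\lambda\ne0$.

Expand $q$ in $\zeta$ and $\bar\zeta$, and write the terms free of $\bar\zeta$ as $x(\xi)=\sum b_n\xi^n$, where $\xi=\zeta/\sqrt2$ and $b_1=1$. Setting $\bar\zeta=0$ in $L_0^2q=-U'(q)$ gives

$$(\xi\partial_\xi)^2x=U'(x),\qquad\text{and hence}\qquad(\xi x')^2=2U(x) \tag{12}$$

Consequently $b_n=0$ for $1<n<k$, and $b_k=c_k/(k^2-1)\ne0$. In all cases $b_2=\alpha/3$ and $b_3=(\beta+\frac23\alpha^2)/8$.

Let $P_n$ project on the $n$th harmonic of $\arg\zeta$, so that $L_0P_n=-in\omega P_n$. For $n\ge1$, $P_np$ is $\zeta^n$ times an analytic function of $I$. If $b_n\ne0$,

$$|P_np|^2=w_nI^n[1+O(I)],\qquad w_n=2^{-n}n^2b_n^2$$

From now on $\gamma\to0$, with $\gamma\le T\le\gamma^\kappa$ for some fixed $\kappa>0$. Put $J=I/T$ and $\hat p=p\,\varphi(T^{1/2k}J)$, where $\varphi$ is smooth, equal to 1 on $[0,1]$ and zero beyond 2. The Gibbs weight of the region where $\hat p\neq p$ is $O(\exp(-cT^{-1/2k}))$. Hence $\|p-\hat p\|$ is smaller than every power of $\gamma$, and by (8) so is the effect of replacing $p$ by $\hat p$. We omit errors of this size.

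Call a family of smooth functions supported in $J\le2T^{-1/2k}$ *tame* if the functions, and each of their derivatives with respect to $(q,p)/T^{1/2}$, are uniformly bounded by polynomials in $J$. One may equally use $\zeta/T^{1/2}$ as the variable. Tame families have bounded norms. Tameness is preserved by $L_1$, $T^{1/2}\partial_p$ and $P_n$. For $|z-n|\le\frac12$ it is also preserved by

$$(-iz-L_0)^{-1}(1-P_n)=i\sum_{l\ne n}\frac{P_l}{z-l\omega}$$

because the denominators exceed $c|l-n|$ in modulus and the Fourier coefficients decay rapidly. Both $T^{-1/2}\hat p$ and $T^{-n/2}P_n\hat p$ are tame.

Fix $n\ge2$ with $b_n\ne0$. For $|z-n|\le\frac12$, the undamped problem has the solution

$$v(z)=(-iz-L_0)^{-1}\hat p=\frac{iP_n\hat p}{z-n\omega(I)}+T^{1/2}\times(\text{tame}) \tag{13}$$

Its mobility $m_0=T^{-1}(\hat p,v)$ is the usual sum over harmonics (cf. Dykman and Krivoglaz, 1984; Soskin et al, 2003):

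$$m_0(z)=iG(z)+iw_nT^{n-1}\int_0^\infty\frac{W(J)\,dJ}{z-n\omega(TJ)} \tag{14}$$

$$W=J^ne^{-H(TJ)/T}\varphi^2\,[1+O(T+TJ)]\ \to\ J^ne^{-J}$$

The bracket in $W$ is an analytic function of $TJ$ times a normalising constant, and $W\le CJ^ne^{-J/2}$. The function $G$ collects the harmonics $l\neq n$. It is analytic, real for real $z$, and tends uniformly to $z/(z^2-1)$.

## 5. Stochastic resonance near an antiresonance

Just below an overtone, the two terms of (14) have opposite signs and may cancel, as in a Fano (1961) antiresonance. Because the second term grows with $T$, noise can tune the system through the cancellation.

Suppose that either $j\ge k$ (so that $\lambda=0$), or $k=2$ and $0<\lambda<\alpha^2/12$. Take $n=k$, fix $0<s<\frac12$, and put

$$\Omega=k-\delta,\qquad\delta\asymp\gamma^s,\qquad T=\theta\,\delta^{1/(k-1)}$$

where $\asymp$ denotes equality up to bounded factors. All estimates are uniform for $\theta$ in compact subsets of $(0,\infty)$.

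Consider $\Delta=(k\omega-\Omega)/\delta$ on the support of $\hat p$. If $j\ge k$, then $\Delta=1+O(TJ^k)=1+O(T^{1/2})$. Otherwise $\Delta=1+2\lambda\theta J[1+O(TJ)]$. In both cases $\Delta\ge\frac12$, and $\Delta$ converges with its derivatives to

$$\Delta_0=1+2\lambda\theta J$$

It follows that $\delta(-i\Omega-L_0)^{-1}$ preserves tameness. If $v_1=(-i\Omega-L_0)^{-1}L_1v$, then $\delta^2T^{-1/2}v_1$ is tame, and

$$(-i\Omega-L)(v+\gamma v_1)=\hat p-\gamma^2L_1v_1$$

Applying (8) to $u-v-\gamma v_1$, we obtain $\|h-\partial_pv\|=O(\gamma/\delta^2)\to0$.

The first two relations in (9) can now be evaluated from (13) and (14) by dominated convergence:

$$m=iM(\theta)+o(1),\qquad{\rm Re}\,m=\frac\gamma\delta\,[D(\theta)+o(1)] \tag{15}$$

$$M=\frac{k}{k^2-1}-w_k\theta^{k-1}\int_0^\infty\frac{J^ke^{-J}}{\Delta_0}\,dJ$$

$$D=w_k\theta^{k-1}\int_0^\infty\Big(Jg'^2+\frac{k^2g^2}{4J}\Big)e^{-J}dJ>0,\qquad g(J)=\frac{J^{k/2}}{\Delta_0}$$

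In computing $D$ we used two facts. The first term of (13) contributes order $\delta^{-1/2}$ to $\|\partial_pv\|$, while the second contributes $O(1)$. Also, for a single harmonic, the angular mean of $|\partial_pv|^2$ tends to half that of $|\nabla v|^2$.

The function $M$ decreases strictly from $k/(k^2-1)$. If $j\ge k$ it tends to $-\infty$. Otherwise $w_2=\alpha^2/9$, and it tends to $\frac23-\alpha^2/18\lambda<0$. Thus $M$ changes sign at a unique point $\theta_*$.

Set $T_1=\gamma^{s/(k-1)}$, and vary $\theta$ by varying $\Omega$. By continuity there is a frequency at which ${\rm Im}\,m(\Omega,T_1)=0$ exactly, and the corresponding $\theta$ tends to $\theta_*$. At this frequency (6) reduces to $R(T_1)=\pi A^2\,{\rm Re}\,m/4T_1$. Using (15) at both $T_1$ and $2T_1$, we find

$$\frac{R(\Omega,2T_1)}{R(\Omega,T_1)}=\left[\frac{M(2\theta_*)^2}{2D(\theta_*)D(2\theta_*)}+o(1)\right]\frac{\delta^2}{\gamma^2}\ \asymp\ \gamma^{-2+2s} \tag{16}$$

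Since $s$ may be arbitrarily small, *(4) holds with the largest possible exponent, $a=2$.* The rise is produced by merely doubling the noise intensity. The signal rises at the same time, by a factor of order $\gamma^{-1+s}$.

For $k=2$, equations (6) and (15) give the whole resonance curve as a function of $\theta=T/(2-\Omega)$:

$$\frac{\Gamma R}{A^2}\to\frac{\pi}{72\alpha^2}\,\frac{(6/\theta-\alpha^2F_1)^2}{F_2} \tag{17}$$

$$F_1=\int_0^\infty\frac{J^2e^{-J}}{\Delta_0}\,dJ,\qquad F_2=\int_0^\infty\big(\Delta_0^{-2}+\Delta_0^{-4}\big)Je^{-J}dJ$$

For $\lambda>0$ this curve falls to zero at $\theta_*$, rises to a maximum, and finally decays as $1/\ln\theta$.

As an example, take the tilted Duffing oscillator considered by Dykman et al (1993),

$$U=\tfrac12q^2+\tfrac14q^4+Bq \tag{18}$$

for which zero dispersion sets in above $|B|=8/7^{3/2}$. Its minimum $q_0$ satisfies $q_0+q_0^3=-B$. In our units $\beta=1/(1+3q_0^2)$ and $\alpha=3q_0\beta$, so that $12\lambda/\alpha^2=q_0^{-2}-7$. The condition $0\le\lambda<\alpha^2/12$ becomes $\frac18<q_0^2\le\frac17$, and therefore

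$$K(\Gamma)=\Gamma^{-2+o(1)}\qquad\text{for}\qquad\frac{9}{8^{3/2}}<|B|\le\frac{8}{7^{3/2}} \tag{19}$$

## 6. Stochastic resonance at the edge of an overtone

The remaining potentials show SR for a different reason. At a frequency just inside an overtone band, the output noise comes from orbits of very low energy. Heating depopulates these orbits, while the signal is almost unaffected. To prove that this raises $R$, we first treat the undamped problem, then average over frequency, and finally bound the effect of damping.

Let $j<\infty$, and choose $n\ge j+1$ with $b_n\ne0$. Define

$$\mu=\frac n{n^2-1}\quad(n>j+1),\qquad\mu=\frac n{n^2-1}-\frac{w_n}{n\lambda_j}\quad(n=j+1)$$

We shall show that, *if $\mu\ne0$, then (4) holds with*

$$a=1/\max(j+1,\ n+1-j) \tag{20}$$

Fix $0<\kappa<a$, and put

$$T_1=\gamma^a,\qquad T_2=\gamma^\kappa,\qquad\delta=T_1^j,\qquad d=(T_1T_2)^{j/2},\qquad\nu=(n+1-j)/j$$

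Both $\delta/d$ and $d/T_2^j$ are positive powers of $\gamma$. Below, $T$ stands for either $T_1$ or $T_2$.

*The undamped response.* Substitute $y=n[\omega(TJ)-1]/T^j=n\lambda_jJ^j[1+O(TJ)]$ in (14). The second term becomes

$$iw_nT^{n-1-j}\int\frac{\rho_T(y)\,dy}{(z-n)T^{-j}-y},\qquad\rho_T=\frac{W}{|dy/dJ|}$$

The density $\rho_T$ is $J^{n+1-j}$ times a function which, with its derivative, is $O(e^{-J/2})$. It is therefore uniformly Lipschitz in $J$. Extended by zero, it is uniformly bounded, integrable and Hölder continuous in $y$. By the Plemelj-Privalov theorem (Muskhelishvili, 1953), its Cauchy integrals are uniformly bounded and equicontinuous in the closed upper half plane. Hence, for ${\rm Im}\,z\ge0$ and $|z-n|\le\frac12$:

(i) $|m_0|\le C$.

(ii) $m_0\to i\mu$ if $(z-n)/T^j\to0$. When $n>j+1$, it is enough that $z\to n$.

(iii) For $|\Omega-n|\le T^j$, we have ${\rm Re}\,m_0\asymp T^{-2}|\Omega-n|^\nu$ if $\lambda_j(\Omega-n)>0$, and ${\rm Re}\,m_0=0$ otherwise.

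*Averaging over frequency.* Both $Z$ and $Z_0=1/m_0$ have positive real part in the upper half plane. Each therefore has a Herglotz representation

$${\rm Re}\,Z(z)=c_0\,{\rm Im}\,z+\frac1\pi\int\frac{{\rm Im}\,z}{|z-\Omega|^2}\,\sigma(d\Omega)$$

Here $\sigma$ is a positive measure, equal to ${\rm Re}\,Z\,d\Omega$ on any interval to which $Z$ extends continuously.

For an integer $N\ge2$, expand $\Psi(y)=\prod_{l=1}^N(y^2+l^2)^{-1}$ in partial fractions as $\sum e_l/(y^2+l^2)$. Since $\sum e_l=0$,

$$[Z]\equiv\frac1{\pi\delta}\int\Psi\Big(\frac{\Omega-n}\delta\Big)\sigma(d\Omega)=\sum_{l=1}^N\frac{e_l}l\,{\rm Re}\,Z(n+il\delta) \tag{21}$$

and likewise for $Z_0$.

At $z=n+i/4$ the family $T^{-1/2}v$ is tame, so $m-m_0=O(\gamma)$, and both tend to $iz/(z^2-1)\neq0$. This bounds $\int\sigma(d\Omega)/[1+(\Omega-n)^2]$ for both measures. Frequencies with $|\Omega-n|>d$ therefore contribute at most $C\delta^{-1}(\delta/d)^{2N}$ to (21). We fix $N$ so large that this is $o(\delta^\nu)$ and that $2N>\nu+1$.

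Now use ${\rm Re}\,Z_0={\rm Re}\,m_0/|m_0|^2$. Properties (i) and (iii) at $T_1$, and (ii) and (iii) at $T_2$, give

$$[Z_0]_{T_1}\ge c\,\delta^\nu T_1^{-2},\qquad[Z_0]_{T_2}\le C\,\delta^\nu T_2^{-2} \tag{22}$$

*The effect of damping.* By (21), it is enough to compare $Z$ with $Z_0$ at the points $z=n+il\delta$, where the resolvent has norm at most $1/\delta$. With $v=v(z)$ and $\tilde v=-v(\bar z)$, two applications of the resolvent identity give

$$T(m-m_0)=\gamma(\tilde v,L_1v)+\gamma^2\big(L_1\tilde v,(-iz-L)^{-1}L_1v\big) \tag{23}$$

At these points $|z-n\omega(I)|\ge c(I+T_1)^j$. The derivatives of order $r=1,2$ of the first term of (13), with respect to $q$ and $p$, are therefore at most $C(I+T_1)^{(n-r)/2-j}$. The Gibbs density of $I$ is at most $CT^{-1}e^{-I/2T}$. For both $v$ and $\tilde v$ it follows that

$$\|\partial_pv\|^2\le\frac{CY}T,\qquad\|L_1v\|^2\le\frac{CTY}{T_1},\qquad Y=\int_0^1(I+T_1)^{n-1-2j}dI$$

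We have $Y\le CT_1^{\min(0,n-2j)}\ln(1/\gamma)$. The choice (20) then ensures that $\gamma Y\le C\delta^\nu\ln(1/\gamma)$ and $\gamma\le T_1\delta$. Since $(\tilde v,L_1v)=-T(\partial_p\tilde v,\partial_pv)$, equation (23) yields

$$|m-m_0|\le\frac{C\gamma Y}T+\frac{C\gamma^2Y}{T_1\delta}\le\frac{C\delta^\nu\ln(1/\gamma)}T=o(\delta^\nu T^{-2})$$

Note that $\delta^\nu T^{-2}\le1$. Moreover $|m_0|\ge c$ at these points. This follows from (ii), except when $T=T_1$ and $n=j+1$. In that case (iii) and the Poisson integral give ${\rm Re}\,m_0\ge c$.

Hence $Z-Z_0=o(\delta^\nu T^{-2})$, and (22) holds for $Z$ itself. After discarding $|\Omega-n|>d$, we are left with

$$\int_{n-d}^{n+d}\Psi\Big(\frac{\Omega-n}\delta\Big)\Big[T_1\,{\rm Re}\,Z(\Omega,T_1)-c\,\frac{T_2}{T_1}\,T_2\,{\rm Re}\,Z(\Omega,T_2)\Big]d\Omega>0$$

for a suitable $c>0$. The bracket must be positive at some frequency, and at that frequency (6) gives

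$$\frac{R(\Omega,T_2)}{R(\Omega,T_1)}>c\,\frac{T_2}{T_1}=c\,\gamma^{-a+\kappa} \tag{24}$$

As $\kappa$ may be arbitrarily small, (20) is proved.

*Every potential is covered.* There are three possibilities.

If $j\ge k$, Section 5 applies.

If $j\le k-2$, we take $n=k$, for which $b_n\ne0$ and $\mu\ne0$.

If $j=k-1$, then $k$ is even, because for odd $k$ first-order averaging gives $j=(k-1)/2$. Suppose that $b_n=0$ for all $n>k$. Then $x=\xi+b_k\xi^k$, and by analyticity (12) holds for every real $\xi$. Since $k$ is even, $x'$ has a real zero $\xi_*\ne0$. There $x=(1-1/k)\xi_*\ne0$, yet (12) gives $U(x)=0$, contrary to our assumptions. So $b_n\ne0$ for some $n>j+1$, and for this $n$ we again have $\mu\ne0$.

This completes the proof of (4).

The first line of (5) was obtained in Section 5. The second is the case $(n,j)=(2,1)$, in which $\mu=\frac23-\alpha^2/18\lambda\ne0$. The third is the case $(n,j)=(3,1)$; here $b_3\ne0$ because either $\beta=11\alpha^2/9>0$, or $\alpha=0$ and $\beta\ne0$.

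In particular, the oscillator (18) shows SR in the signal/noise ratio for *every* value of $B$. One may take $a=\frac13$ for $B=0$ and for $|B|=9/8^{3/2}$, and $a\ge\frac12$ otherwise.

## 7. Conclusion

Within LRT, and for the potentials of Section 2, anharmonicity is necessary and sufficient for SR. The signal is amplified at some frequency whatever the damping. At weak damping the signal/noise ratio also rises, near an overtone, by a factor that diverges as a power of $1/\Gamma$. As in continuous bistable systems, this rise follows an initial fall, and (10) forces $R$ to decrease again in strong noise. The largest possible exponent in (4) is 2, and the Duffing oscillator attains it without zero dispersion.

Some smoothness is essential. A well made of two half-parabolas of different curvature is scale invariant, so its susceptibility is independent of $T$ and it shows no SR.

Several questions remain open. The exponents $\frac12$ and $\frac13$ are lower bounds, and we have not shown that they are optimal. Section 6 locates the frequency only within a narrow interval that depends on $\Gamma$. Finally, the limit $A\to0$ has been taken first throughout, and the range of amplitudes over which (16) survives is still to be determined.
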